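# Dirac's theorem and consecutive cycle lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be large, and let $G$ be a 2-connected graph with minimum degree at least $d$ and at least $2d$ vertices. We prove that $G$ contains either all of $C_4,C_6,\dots,C_{2d}$ or cycles of $\Omega(d^2)$ consecutive even lengths. If $G$ is not bipartite, it also contains cycles of $d-1$ consecutive odd lengths. Both statements are sharp, and neither assumes that $G$ is dense. For large parameters they settle the Faudree–Gould–Jacobson–Magnant conjecture, Verstraëte's conjecture on consecutive even cycle lengths, and four conjectures of Bai, Grzesik, Li and Prorok on cycle lengths modulo $k$.

## 1. Introduction

Dirac [8] proved that a 2-connected graph with minimum degree at least $d$ and $n\ge 2d$ vertices has a cycle of length at least $2d$. Faudree, Gould, Jacobson and Magnant [9] conjectured that such a graph has $d-1$ different even cycle lengths and, if it is not bipartite, $d-1$ different odd cycle lengths. They proved this for $d=3$.

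The even part is known for bipartite graphs (Liu and Ma [16]). It is also known for large dense graphs, where $d\ge\alpha n$ for a fixed $\alpha>0$ (Bushaw, Czygrinow and Yie [6]). The odd part is quoted in [6] with $d$ in place of $d-1$, but $K_{2d}$ shows that $d-1$ cannot be improved.

For general graphs, the best previous bounds give about $d/2$ consecutive lengths of each parity [16, 15, 2]. Gao, Huo, Liu and Ma [11] found $d-1$ cycle lengths in a progression of difference one or two, but without control of parity.

We prove a much stronger statement than the conjecture, for all large $d$ and graphs of every order.

**Theorem 1.** *There are absolute constants $c>0$ and $d_0$ such that the following holds for $d\ge d_0$. Let $G$ be a 2-connected graph with minimum degree at least $d$ and at least $2d$ vertices.*

*(i) $G$ contains all of $C_4,C_6,\dots,C_{2d}$, or it contains cycles of at least $cd^2$ consecutive even lengths. In particular, it contains cycles of $d-1$ consecutive even lengths.*

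*(ii) If $G$ is not bipartite, it contains cycles of $d-1$ consecutive odd lengths.*

The join of $K_d$ with a large independent set shows that $d-1$ is optimal in both parts. The order $d^2$ is also optimal, since incidence graphs of projective planes give $C_4$-free examples with $O(d^2)$ vertices.

Verstraëte [23] conjectured that an $n$-vertex graph without $k$ consecutive even cycle lengths has at most $(2k+1)(n-1)/2$ edges, with equality only if every block is $K_{2k+1}$. This was known for $k\le2$ [12] and for $n\le 4k+1$ [14]. The best general bound was $2k(n-k-\frac12)$, due to Lin [14], which is about twice the conjectured value.

**Corollary 2.** *Let $d\ge d_0$. An $n$-vertex graph satisfying neither alternative in Theorem 1(i) has at most $(2d-1)(n-1)/2$ edges, with equality only if it is connected and every block is $K_{2d-1}$. In particular, Verstraëte's conjecture holds for all large $k$ and all $n$.*

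Erdős asked for the least constant $c_{r,k}$ such that $n$-vertex graphs with no cycle of length $r \pmod k$ have at most $c_{r,k}n$ edges. Here the residue class must contain an even number, and we take $3\le r\le k+2$. Sudakov and Verstraëte [21] gave bounds that are tight up to a constant factor. Exact values were known for $k\le4$, and for $r\in\{k,k+2\}$ with $k$ odd; see [2].

**Corollary 3.** *There is an absolute constant $C$ such that the following holds for large $k$. Let $3\le r\le k+2$, and let $G$ be an $n$-vertex graph with no cycle of length $r\pmod k$.*

*(a) If $r$ is even and $r\ge C\sqrt k$, then $e(G)\le (r-1)(n-1)/2$. Equality holds exactly when $G$ is connected and every block is $K_{r-1}$.*

*(b) If $r$ and $k$ are odd, $r<k$ and $n\ge k+r-1$, then $e(G)\le t(n-t)$, where $t=(k+r-2)/2$. Equality holds exactly for $K_{t,n-t}$.*

The cases $r=k,k+1,k+2$ of (a), together with (b), give the four conjectures of Bai, Grzesik, Li and Prorok [2] for large $k$. Thus $c_{r,k}$ is determined for all but $O(\sqrt k)$ residues.

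The threshold $\sqrt k$ has the right order. For even $r$ with $4\le r\le\sqrt k$, arrange $r+1$ copies of $K_{r-1}$ in a ring, with consecutive copies sharing a vertex. This graph has no cycle of length $r\pmod k$, and it has $(r-1)n/2$ edges.

We do not optimise $d_0$, and our proof does not cover small parameters.

**Outline and credits.** We show that a counterexample on $n$ vertices has $\Omega(n/d)$ disjoint sets, each of size $O(d)$ and with only $O(1)$ outside neighbours. Each set yields a piece in which any two vertices are joined by paths of almost all lengths up to $d$. A cycle-space argument then finds either a short cycle through two pieces or a long cycle through linearly many pieces. Both outcomes give a contradiction.

Lemma 5 builds on the breadth-first search method of [4, 22] and its combination with Pósa's lemma in [20]. Lemma 6 is a rooted relative of the theorem of Gould, Haxell and Scott [13]. Stretching a cycle inside many dense parts is also used in [17], and Section 5 is in the spirit of hyperstability [7]. The longest-path argument in Lemma 14(a) is adapted from [6].

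## 2. Conventions and standard facts

The length of a path is its number of edges, and "disjoint" means vertex-disjoint. The set $N(U)$ consists of the vertices outside $U$ with a neighbour in $U$. An *ear* of a subgraph $J$ is a path with distinct ends in $J$ and no edge or inner vertex in $J$. A *run* is an arithmetic progression with difference two.

We use Menger's theorem, the Kővári–Sós–Turán theorem, and the following facts.

- **(F1)** A graph of average degree $t$ has a bipartite subgraph of average degree at least $t/2$, a subgraph of minimum degree at least $t/2$, and a $\lfloor t/4\rfloor$-connected subgraph (Mader). An $N$-vertex graph with at least $kN$ edges, $k\ge2$, has a cycle longer than $k$.
- **(F2)** A connected $N$-vertex graph of minimum degree $\delta\ge1$ has diameter at most $3N/\delta$ and a path on at least $\min\{N,2\delta+1\}$ vertices.
- **(F3)** In an $N$-vertex graph of minimum degree at least $N/2+1$, any two vertices are joined by paths of all lengths $2,\dots,N-1$ [24].
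- **(F4)** In a bipartite graph with classes of size $N$ and minimum degree at least $N/2+1$, any two vertices in opposite classes are joined by a Hamilton path. This is the standard path form of [18].
- **(F5)** A $C_{2\ell}$-free $N$-vertex graph has at most $100\ell N^{1+1/\ell}$ edges [4].
- **(F6)** Let $\Theta$ be a cycle with a chord, and partition its vertices into nonempty sets $A,B$. Unless this is a proper 2-colouring, $\Theta$ has a path with one end in $A$ and the other in $B$ of every length $1,\dots,|\Theta|-1$ [22].
- **(F7)** For large $N$, a 2-connected non-bipartite $N$-vertex graph of minimum degree $\delta>2N/5$ has cycles of all lengths from 3 to $\min\{N,2\delta\}$. Indeed, it has a triangle [1] and all cycle lengths between its girth and circumference [5], so Dirac's theorem applies.

Through Section 7, $G$ is an $n$-vertex counterexample to Theorem 1. We fix one of two cases.

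- **(E)** For some fixed $\ell$ with $2\le\ell\le d$, $G$ has no $C_{2\ell}$, and $G$ does not have $cd^2$ consecutive even cycle lengths.
- **(O)** $G$ is not bipartite and does not have $d-1$ consecutive odd cycle lengths.

Put $\eta=10^{-4}$, $\xi=10^{-5}$ and $\varepsilon=10^{-7}$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ never depend on $c,d,n$. Those in the conclusion of a lemma may depend on those in its hypotheses. Each lemma is used with finitely many choices of constants. We choose $c$ small after all of these, and then take $d$ large.

In case (O), fix a shortest odd cycle $C_0$. By minimality, every vertex has at most three neighbours on $C_0$, and distances along $C_0$ equal distances in $G$.

Call a connected bipartite graph with at least two vertices *elastic* if, for any two distinct vertices, the lengths of the paths between them include a run of $d-1$ terms. Call it *rich* if it also contains $C_4,C_6,\dots,C_{2d}$.

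**Lemma 4.** *In case (O), $G$ has no elastic subgraph. Hence in both cases $G$ has no rich subgraph.*

*Proof.* Suppose that $J$ is elastic. Join the ends of an edge of $J$ to $C_0$ by two disjoint paths. One of the two arcs of $C_0$ completes an odd cycle through this edge. That cycle splits into edges of $J$ and ears of $J$. Since it is odd, some ear has parity opposite to that of the paths in $J$ between its ends. This ear gives $d-1$ consecutive odd cycle lengths. ∎

## 3. Dense spots

**Lemma 5.** *There is an absolute constant $\gamma\in(0,1)$ such that every subgraph of $G$ of average degree at least $\varepsilon d$ contains a $5\gamma d$-connected bipartite graph on at most $2d$ vertices. In case (E), $\ell=\Omega(d)$.*

*Proof.* We begin with a construction. Let $F$ be a connected bipartite graph of average degree $\Omega(d)$. Take a breadth-first search tree rooted at any vertex $o$, with levels $L_0,L_1,\dots$. Some $F[L_i\cup L_{i+1}]$ has a subgraph $F'$ of minimum degree $\Omega(d)$.

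Take a longest path $P$ in $F'$. Let $R$ be the set of last vertices of the paths obtained from $P$ by rotations fixing its first vertex. Put $U=R\cup N_{F'}(R)\subseteq V(P)$. Pósa's lemma [19] gives $|U|\le3|R|$, so $F'[U]$ has average degree $\Omega(d)$.

Let $v$ be the first vertex of $P$ in $U$. All pivots lie in $U$, so every rotated path agrees with $P$ up to $v$. Hence $v\notin R$, and $v$ has a neighbour $w\in R$. The edge $vw$ closes a cycle containing $U$, with a chord at $w$. Call this chorded cycle $\Theta$, and write $|\Theta|=2h$.

Let $T$ be the minimal subtree of the search tree containing $V(\Theta)\cap L_i$. Its top vertex $x$ lies in some $L_{i-j}$ and has at least two children in $T$. We claim:

> $(*)$ For every vertex $y\ne x$ of $T\cup\Theta$, the lengths of the $x$–$y$ paths in $T\cup\Theta$ include a run of $h-1$ terms.

If $y\in L_{i+1}$, walk an odd number of steps around the cycle and then climb $T$. Otherwise, let $A$ be the set of leaves of $T$ at or below $y$. By (F6), $\Theta$ has paths of lengths $2,4,\dots,2h-2$ from $A$ to $L_i\setminus A$. Extend them through $T$ to $y$ and $x$. This proves $(*)$. Taking $y$ to be a child of $x$ also gives cycles of lengths
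$$2j+2,\ 2j+4,\ \dots,\ 2j+2h-2. \tag{1}$$

By Mader's theorem, it suffices to carry out the construction in the given subgraph with $h\le d$.

*Case (O).* Every vertex has at most three neighbours on $C_0$, so we can choose $F$ disjoint from $C_0$. Let $o$ be the end of a shortest path from $C_0$ to $F$. Then there is a path from $C_0$ that first meets $T\cup\Theta$ at $x$. By the augmenting-path form of Menger's theorem, there are two disjoint paths from $C_0$ to $T\cup\Theta$, one of them ending at $x$. Using $(*)$ and the appropriate arc of $C_0$, we get $h-1$ consecutive odd cycle lengths. So $h\le d$.

*Case (E).* By (1), $|U|\le3cd^2$. By (F5), $\ell(3cd^2)^{1/\ell}=\Omega(d)$. For small $c$ this excludes $\ell=2$, and for large $d$ it excludes $3\le\ell\le\log d$. Hence $\ell=\Omega(d)$.

In a subgraph of $F'[U]$ of minimum degree $\Omega(d)$, consider the balls $B_0,B_1,\dots$ about one vertex. Some $s=O(\log d)$ has $|B_{s+1}|\le2|B_s|$, so $B_{s+1}$ spans a graph of average degree $\Omega(d)$. Repeat the construction in this ball, rooted at its centre. Now $j=O(\log d)<\ell$. Since $2\ell$ does not occur in (1), we have $h\le\ell\le d$. ∎

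A *spot* is a $4\gamma d$-connected bipartite subgraph of $G$ with at most $2d$ vertices. It is *strong* if it is $5\gamma d$-connected. Deleting $O(1)$ vertices from a strong spot leaves a spot.

**Lemma 6.** *Let $J$ be a $(\log d)^2$-connected graph with $|J|=O(d)$ and $\delta(J)=\Omega(d)$, and let $x\ne y$ be vertices of $J$. There are $a=O(1)$ and a set $R$ of $O(\log d)$ vertices with the following property. If one or two disjoint paths in $J-R$ have $m$ vertices in total, then $J$ contains cycles of all even lengths in $[a,m]$, and $x$–$y$ paths of all lengths of one parity in $[a,m]$.*

*In particular, these conclusions hold with $m=\min\{|J|,2\delta(J)\}-O(\log d)$.*

*Proof.* By (F2), there is an integer $b=O(1)$ such that deleting any $O(\log d)$ vertices leaves a connected graph of diameter at most $b$. Put $t=5b+20$. Take a copy $K$ of $K_{t,t}$ avoiding $x,y$, and let $A$ be one of its classes.

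By random sampling, choose a set $R_0$ of $O(\log d)$ vertices outside $K\cup\{x,y\}$ in which every vertex of $J$ has at least 20 neighbours. Greedily join each vertex of $R_0$ to each vertex of $A$ by a path of length at most $b$. Make the interiors disjoint from each other and from $K\cup R_0\cup\{x,y\}$. Let $R$ consist of $x,y$, the vertices of $K$, and the vertices of these paths.

For $u\in R_0$, let $\pi(u)\in\mathbb Z_2$ be a parity shared by at least ten of its paths. For $v\notin R$ or $v\in\{x,y\}$, choose $\pi(v)$ so that at least ten neighbours $u\in R_0$ have $\pi(u)=\pi(v)+1$. Any list of at most ten such vertices $v$, with repetitions allowed, can be joined through $R$ to distinct vertices of $A$. The joining paths are disjoint apart from repeated starting vertices. The path from $v$ has parity $\pi(v)$ and length at most $b+1$.

Put $a=10b+21$ and let $L\in[a,m]$. Shorten the given paths until they have $L-10b-20$ vertices in total. On each path, colour the $i$th vertex $v_i$ by $i+\pi(v_i)\in\mathbb Z_2$, and cut after the last vertex that has the colour of $v_1$. We get at most four subpaths, each with ends of the same colour. Joining their ends to $A$ turns them into paths of even length. If we want an $x$–$y$ path, also join $x$ and $y$ to $A$.

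The total length so far lies between $L-10b-24$ and $L-10$. Inside $K$, we can link the parts into a cycle or an $x$–$y$ path using any even total length from 10 to $2t-10$. So we attain $L$, provided that $L$ is even for a cycle, or $L\equiv\pi(x)+\pi(y)$ for a path.

The last assertion follows by applying (F2) to $J-R$. ∎

Consequently there is an absolute integer $a$ with the following property.

> **(S)** After deleting at most $2\gamma d$ vertices from a spot, any two remaining vertices are joined by paths of every length in $[a,\gamma d]$ of the parity dictated by the bipartition.

Fix this $a$, and put $q=\lceil20/\gamma\rceil$. A *necklace* is a cycle of length $O(m)$ that contains an edge from each of $m\ge q$ disjoint spots. Note that $q$ does not depend on the implied constant.

**Lemma 7.** *There is no even necklace. In case (O), there is no necklace at all.*

*Proof.* Let $C$ be a necklace of length at most $\Lambda m$. At least $m/2$ of its spots $H_i$ meet $C$ in at most $2\Lambda$ vertices. In each of these, choose an edge $e_i$ of $C$. Obtain $H_i'$ from $H_i$ by deleting the vertices of $C$ other than the ends of $e_i$. By (S), the edges $e_i$ can be replaced independently by paths in $H_i'$ of any odd length in $[a,\gamma d]$. Stretching $k$ of them gives a run of at least $k\gamma d/3$ lengths.

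In case (E), with $C$ even, we obtain all even lengths from $(\Lambda+a)m$ to $\gamma dm/3\ge2d$. Since $2\ell$ is missing, $m>2\ell/(\Lambda+a)=\Omega(d)$. So there are $\Omega(d^2)$ consecutive even lengths, a contradiction for small $c$.

In case (O), stretching an odd $C$ gives a contradiction at once. If $C$ is even, then $J=C\cup\bigcup H_i'$ is bipartite and 2-connected. Any two of its vertices can be joined to $C$ by disjoint paths using at most two of the $H_i'$. One of the resulting arcs of $C$ contains at least $(m/2-2)/2\ge m/5$ of the other edges $e_i$. Since $m\gamma d/15\ge d$, the graph $J$ is elastic, contrary to Lemma 4. ∎

**Lemma 8.** *Fix a positive integer $\rho$. Let $F\subseteq G$ contain $p\ge1$ disjoint spots, and let $X$ be the union of their vertex sets. There are at least $p/(2q)$ pairs $(X_i,S_i)$ of subsets of $V(F)$ such that:*

- *$|S_i|=O_\rho(1)$, $X_i\subseteq X\setminus S_i$, $|X_i|\le2qd$, and $X_i$ spans an edge of $F$;*
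- *the balls $B_i$ of radius $\rho$ about $X_i$ in $F-S_i$ are pairwise disjoint, and $B_i\cap X=X_i$.*

*Proof.* Implied constants here may depend on $\rho$. A *link* is a path in $F$ of length at most $2\rho$ between two of the given spots, with no inner vertex in $X$. Take a maximal family $\mathcal L$ of disjoint links with at most three between any two spots.

Properly 2-colour each spot. Call a path with coloured ends *consistent* if its length is congruent modulo 2 to the sum of their colours. By choosing the colourings at random, we may assume that at least half the links in $\mathcal L$ are consistent. If $|\mathcal L|\ge6qp$, then (F1) gives a cycle of at least $q$ spots joined by consistent links. Completing it inside the spots by (S) gives an even necklace. So $|\mathcal L|=O(p)$.

Declare two spots adjacent if three links of $\mathcal L$ join them, and call the resulting components *clusters*. Each cluster has fewer than $q$ spots. Otherwise, take a tree on $q$ of its spots. For each tree edge, choose two links that are both consistent or both inconsistent. An Euler tour of the doubled tree, completed by disjoint short paths inside the spots, is an even necklace.

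Let $S$ consist of the vertices of the links in $\mathcal L$, together with all vertices of every spot that contains more than $\gamma d$ of them. Only $O(p/d)$ spots are included in this way, so $|S|=O(p)$. Let $Y_i$ be the set of vertices of the $i$th cluster outside $S$. By the maximality of $\mathcal L$,
$$\text{distinct sets } Y_i \text{ are at distance greater than } 2\rho \text{ in } F-S. \tag{2}$$

For each $i$, take a maximal family $\mathcal P_i$ of disjoint paths of length at most $\rho$ from $Y_i$ to $S$, with no inner vertex in $X\cup S$. By (2), paths from different families meet only in $S$.

Regard all these paths as the edges of a simple bipartite graph between the spots and $S$. Give the vertices of $S$ new colours so that at least half the paths are consistent. A cycle of at least $2q$ consistent edges would give an even necklace, by (S) applied to the spots with $S$ deleted. Hence
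$$\sum_i|\mathcal P_i|\le4q(p+|S|)=O(p).$$

Let $S_i$ be the set of vertices on the paths in $\mathcal P_i$, and put $X_i=Y_i\setminus S_i$. The ball $B_i$ avoids $S$: otherwise, by (2), a shortest path from $X_i$ to $S$ in $F-S_i$ could be added to $\mathcal P_i$. So (2) shows that the balls are disjoint and that $B_i\cap X=X_i$.

There are at least $p/q$ clusters, and only $O(p/d)$ of them have $Y_i=\emptyset$. So at least $p/(2q)$ have both $Y_i\ne\emptyset$ and $|S_i|=O(1)$. For these, $X_i$ contains all but at most $2\gamma d$ vertices of a spot, and so spans an edge. ∎

## 4. Nearly complete bipartite graphs

This section deals with graphs resembling $K_{d,n-d}$. The exact degree bound matters here.

**Lemma 9.** *Let $J$ be bipartite with classes $A,B$, where $d\le|A|,|B|\le1.01d$. Let $Z$ be a set of at most $d/200$ vertices. Suppose that:*

- *every vertex outside $Z$ has degree at least $0.9d$;*
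- *the vertices of $Z$ are the centres of disjoint stars, each with four leaves outside $Z$;*
- *if $Z$ meets a class, the opposite class has a vertex outside $Z$ of degree at least $d$.*

*Then $J$ is rich.*

*Proof.* A vertex outside $Z$ has at most $0.11d$ non-neighbours in the opposite class. Consider an induced subgraph of $J-Z$ with at least $0.95d$ vertices in each class. Any two of its vertices are joined by paths of every length at least 2 permitted by parity and the class sizes. For lengths up to $d$, build the path greedily. For greater lengths, apply (F4) to subsets of the right size, first taking one step if the ends lie in the same class.

Let $x\ne y$ be vertices of $J$. From each of them that lies in $Z$, step to a leaf of its star other than $x,y$. This gives $x$–$y$ paths of all lengths of the right parity in $[4,d]$. For longer paths, first visit all the other vertices of $Z$, using two leaves of each star and connections of length 2 or 3. This uses at most $5|Z|+4$ vertices. We therefore obtain every length at least 4 permitted by parity and by $|A|,|B|$.

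If $x,y\in A$, we have the lengths $4,6,\dots,2d-2$. We also have $2d$ if $|A|>d$. If $|A|=d$, we have length 2, since either $x,y\notin Z$ or some vertex is adjacent to all of $A$. The case $x,y\in B$ is symmetric.

If $x\in A$ and $y\in B$, we have the lengths $5,7,\dots,2d-1$. We also have $2d+1$ if both classes are larger than $d$, and we have 3 unless $x,y\in Z$. In the remaining case, say $|A|=d$. Some $b\in B\setminus Z$ is adjacent to all of $A$. Then $xbx'y$ has length 3, where $x'$ is a leaf of the star at $y$.

So $J$ is elastic. Taking $xy$ to be an edge of $J-Z$ gives $C_4,\dots,C_{2d}$. ∎

**Lemma 10.** *Let $F\subseteq G$, and let $Y$ be an independent set in $F$ of at least $d$ vertices, each of degree at least $d$ in $F$. Suppose that $|K|\le(1+\eta)d$ and that every vertex of $Y$ has at least $(1-\eta)d$ $F$-neighbours in $K$. Then there is a set $A_0\subseteq N_F(Y)$ with $|A_0|\ge0.99d$, and a matching in $F$ of size at least $|Y|/4$ from $Y$ to $N_F(Y)\setminus A_0$.*

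*Proof.* Choose $B_0\subseteq Y$ of size $\lceil0.95d\rceil$. Let $A_0$ consist of the vertices of $K$ with at least $0.9d$ neighbours in $B_0$. Each vertex of $Y$ misses at most $2\eta d$ vertices of $K$, so $|K\setminus A_0|\le40\eta d$. Thus each vertex of $Y$ has at least $(1-41\eta)d$ neighbours in $A_0$.

Take a maximal family of disjoint stars with centres outside $A_0$ and four leaves in $Y$. Let there be $k$ stars.

Suppose that every neighbour of some $b\in Y$ is in $A_0$ or is a centre. Choose a set $A$ of $d$ neighbours of $b$ such that $Z=A\setminus A_0$ has size at most $41\eta d$. Choose $B\subseteq Y$ of size $d$ containing $B_0$, $b$, and the leaves of the stars centred in $Z$. By Lemma 9, the bipartite graph between $A$ and $B$ is rich, a contradiction.

So each of the $|Y|-4k$ non-leaves in $Y$ has a neighbour outside $A_0$ that is not a centre. By maximality, such a neighbour is adjacent to at most three non-leaves. This gives a matching of size at least $k+(|Y|-4k)/3\ge|Y|/4$. ∎

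**Lemma 11.** *Let $X\subseteq U\subseteq V(G)$, where $|X|=O(d)$ and $G[U\setminus X]$ contains no strong spot. If $z$ vertices have degree less than $d$ in $G[U]$, then $|U|\le O(d)+100z$.*

*Proof.* Put $N=|U|$. Suppose that $z\le N/100$ and that $N/d$ exceeds a sufficiently large constant.

We use the following routing twice. Suppose that two disjoint graphs are joined by four disjoint paths, which we call *connectors*. Any two given vertices of these graphs avoid at least two connectors. If they lie in different graphs, we join them using one connector. If they lie in the same graph, we leave by one connector and return by another. Either way, the path has a section in each graph, and we can vary the lengths of these two sections independently.

Let $Y_0$ consist of the vertices of $U\setminus X$ that have degree at least $d$ in $G[U]$ and at least $(1-\xi)d$ neighbours in $X$. By Lemma 5, at most $\varepsilon N/\xi=N/100$ vertices have degree above $\xi d$ in $G[U\setminus X]$. So $|Y_0|\ge0.98N-O(d)$.

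Define a graph $\Gamma$ on $X$ by joining pairs with at least $10d$ common neighbours in $Y_0$. The sets $N(y)\cap X$, for $y\in Y_0$, contain $O(d^3)$ non-edges of $\Gamma$ in total, counted with multiplicity. So all but $O(d)$ of these sets contain at most $\xi^2d^2/20$ non-edges. Let $Y$ be the set of the corresponding vertices $y$. For $y\in Y$, choose
$$K(y)\subseteq N(y)\cap X,\qquad |K(y)|=\lfloor(1-2\xi)d\rfloor,$$
so that every vertex of $\Gamma[K(y)]$ has at most $\xi d/10$ non-neighbours there.

*Claim.* If $|K(y)\cap K(y')|\ge4$, then $|K(y')\setminus K(y)|\le3\xi d$.

Suppose not. Then $K(y)$ and $K(y')\setminus K(y)$ are joined by four disjoint edges of $\Gamma$. Both sets induce graphs satisfying (F3), even after $O(1)$ deletions. So on their union $W$, the graph $\Gamma$ has cycles of all lengths $3,\dots,d$, and paths of all lengths from $O(1)$ to $(1+\xi/2)d$ between any two vertices.

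Let $J$ be the bipartite subgraph of $G$ between $W$ and the vertices of $Y_0$ with at least two neighbours in $W$. Any two vertices of $J$ can be moved to distinct vertices of $W$ by at most one step each. Replacing edges of $\Gamma$ by paths through distinct common neighbours shows that $J$ is rich. This contradiction proves the claim.

By the claim, $|K(y)\cap K(y')|\ge4$ defines an equivalence relation on $Y$. Choose a representative set $K_i$ for each class $Y_i$. These sets lie in $X$ and pairwise share at most three vertices, so there are $O(1)$ classes. Each vertex of $Y_i$ has at least $(1-\eta)d$ neighbours in $K_i$, and $|K_i|\le d$. We need two observations.

*(a) No class spans $d$ disjoint edges.* Otherwise, choose $j$ of these edges, where $2\le j\le0.9d$, and replace any number of them by single endpoints. Join the resulting objects cyclically through distinct common neighbours in $K_i$. This gives all lengths in $[2j,3j]$. There is also a triangle. So $G$ has all cycle lengths $3,\dots,2d$, a contradiction.

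*(b) Let $Y_i',Y_j'$ be subsets of different classes, each of size at least $d$. They are not joined by four disjoint edges, nor by four disjoint paths of length two with middle vertices outside $X\cup Y_i'\cup Y_j'$.* Suppose they are. Let $K_i'$ consist of the vertices of $K_i\setminus K_j$ with at least two neighbours in $Y_i'$, and define $K_j'$ symmetrically. Let $J$ be the union of the four connectors and the bipartite graphs on $(Y_i',K_i')$ and $(Y_j',K_j')$. It is bipartite because the connectors have equal length.

Any two vertices of $Y_i'$ have at least $0.99d$ common neighbours in $K_i'$. So they can be joined greedily by paths of all even lengths from 2 to $1.8d$, avoiding $O(1)$ prescribed vertices. The same holds for $Y_j'$. Any two vertices of $J$ can be moved to distinct vertices of $Y_i'\cup Y_j'$ by at most one step each, leaving two connectors untouched. The routing now shows that $J$ is rich, a contradiction.

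Discard the classes with fewer than $d$ vertices. By (a) and (b), a maximal matching in $G[Y]$ has $O(d)$ edges. Delete its vertices, and again discard classes with fewer than $d$ vertices. Now $Y$ is independent and $|Y|\ge0.97N$.

By Lemma 10, each remaining class $Y_i$ has a matching of size at least $|Y_i|/4$ into $U\setminus Y$. Discard the $O(d)$ matching edges that meet $X$. At least $0.2N$ edges remain, and they end in a set of at most $0.03N$ vertices. As there are $O(1)$ classes, two of the matchings share four vertices. This contradicts (b). ∎

## 5. Many sets with bounded boundary

**Lemma 12.** *$G$ contains $\Omega(n/d)$ disjoint spots.*

*Proof.* We remove sets $U_1,U_2,\dots$ one at a time. Let $V_t$ be the set of vertices remaining before step $t$, so $V_1=V(G)$. Let $Z_t$ consist of the vertices of $V_t$ that lie in no strong spot of $G[V_t]$. Stop if $Z_t=V_t$.

Otherwise, let $F_t$ be $G[V_t]$ with the edges inside $Z_t$ deleted. It contains every strong spot of $G[V_t]$. Apply Lemma 8 to a maximal family of disjoint spots in $F_t$, with $\rho=2a+4$. Take one resulting pair $(X_t,S_t)$, and let $U_t$ be its ball. By maximality, $F_t[U_t\setminus X_t]$ contains no spot. In particular, $G[U_t\setminus X_t]$ contains no strong spot.

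Suppose that an edge of $F_t-S_t$ joins vertices at distances $a+2$ and $a+3$ from $X_t$. One of its ends lies in a strong spot $H\subseteq F_t$. Then $H-S_t$ is a spot, so it has diameter at most $a+1$ by (S). It therefore lies in $U_t\setminus X_t$, which is impossible. Hence $U_t$ is a union of components of $F_t-S_t$.

It follows that every strong spot of $G[V_t]$ meeting $U_t$ lies in $U_t\cup S_t$. Since $X_t$ spans an edge of $F_t$, there is such a strong spot, and so $G[U_t]$ contains a spot. Also, with $V_{t+1}=V_t\setminus U_t$, we have $Z_{t+1}\subseteq Z_t\cup S_t$.

Suppose the process removes $k$ sets, and put $Z=Z_1\cup S_1\cup\dots\cup S_k$. Then $Z$ contains every $Z_t$, and hence all vertices that are never removed. There are at least $d|Z_1|/2$ edges meeting $Z_1$, and the graph they form has no strong spot. Lemma 5 gives $|Z_1|\le\varepsilon n$. Thus $|Z|\le\varepsilon n+O(k)$.

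A vertex $v\in U_t\setminus Z$ has all its neighbours in $U_t\cup S_t$. Indeed, its edges within $V_t$ belong to $F_t$. An edge from $v$ to an earlier set $U_s$ would belong to $F_s$ and force $v\in S_s$.

Apply Lemma 11 to $X_t\cup S_t\subseteq U_t\cup S_t$. It gives $|U_t|\le O(d)+100|Z\cap U_t|$. Summing,
$$n\le O(dk)+100|Z|\le O(dk)+100\varepsilon n.$$
So $k=\Omega(n/d)$. ∎

**Proposition 13.** *There are $\Omega(n/d)$ disjoint nonempty sets $U_i\subseteq V(G)$ with $|U_i|=O(d)$ and $|N(U_i)|=O(1)$.*

*Proof.* Take a largest family of disjoint spots in $G$, of size $p$. By Lemma 12, $4qn/p\le Qd$ for an absolute constant $Q$. Choose an integer $r\ge2$ with $2^{r-2}>Q$, and apply Lemma 8 with $F=G$ and $\rho=2r+1$. At least $p/(4q)$ of the balls $B_i$ have at most $Qd$ vertices. Consider one of these.

Suppose that a vertex $v$ is at distance $r+1$ from $X_i$ in $G-S_i$. Let $T_j$ be the ball of radius $j$ about $v$ in $G-S_i$. For $j\le r$ it lies in $B_i\setminus X_i$, and so spans no spot. By Lemma 5,
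$$(d-|S_i|)\,|T_j|\le\varepsilon d\,|T_{j+1}|\qquad(j<r).$$
Thus $|T_{j+1}|\ge2|T_j|$. Since $|T_1|\ge d/2$, we get $|T_r|\ge2^{r-2}d>Qd$, a contradiction. Hence $N(B_i)\subseteq S_i$, and we take $U_i=B_i$. ∎

## 6. Pieces

Let $U$ be a nonempty set with $|U|=O(d)$ and $|N(U)|=O(1)$. Start with $S=N(U)$, and at each stage put $s=|S|+\lceil\log d\rceil$. While some component of $G[U\setminus S]$ is not $s^3$-connected, add to $S$ a separator of that component with fewer than $s^3$ vertices.

Each step increases the number of components. As long as $s=o(d)$, each component has at least $d/2$ vertices. So the process stops after $O(1)$ steps, with $s=(\log d)^{O(1)}$.

Call the vertex sets of the final components the *pieces* of $U$. For a piece $D$, the graph $G[D]$ is $s^3$-connected and has minimum degree at least $d-s$. Put
$$D^+=D\cup\{v\in S:\ v\text{ has at least }10s\text{ neighbours in }D\}.$$
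All but at most $10s^2$ vertices of $D$ have all their neighbours in $D^+$. In particular, $|D^+|\ge d+1$. Call $D$ *small* if $|D|\le1.2d$, and *large* otherwise.

**Lemma 14.** *Let $D$ be a piece.*

*(a) $|D|\le(2+\eta)d$.*

*(b) $G[D^+]$ is not bipartite, even after deleting one edge.*

*(c) If $D$ is small, then $G[D]$ has cycles of all lengths from 3 to $0.9d$. Any two vertices of $D^+$ are joined in $G[D^+]$ by paths of all lengths from 4 to $d$. For lengths up to $0.9d$, the inner vertices can be taken in $D$.*

*(d) If $D$ is large, then any two vertices of $D^+$ are joined in $G[D^+]$ by paths of all lengths from $O(1)$ to $1.15d$.*

*Proof.* (a) In case (E), let $J=G[D]$ and choose any distinct $x,y\in D$. In case (O), let $J=G[D]-V(C_0)$, and let $x,y$ be the ends of two disjoint paths from $C_0$ to $J$. Here $C_0$ meets $D$ in $O(1)$ vertices, because $G[D]$ has bounded diameter.

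Take $R$ from Lemma 6. The graph $J'=J-R$ is connected and has minimum degree $\delta'\ge d-o(d)$. No two disjoint paths in $J'$ cover $(2+\xi)d$ vertices. Otherwise Lemma 6 gives $C_{2\ell}$ in case (E), and together with an arc of $C_0$ it gives $d-1$ consecutive odd lengths in case (O).

Suppose that $|D|>(2+\eta)d$. Let $P=p_1\dots p_m$ be any longest path in $J'$. By (F2), $2\delta'\le m<(2+\xi)d$. We claim that the nonempty set $I=V(J')\setminus V(P)$ is independent.

If not, a longest path in $J'[I]$ has distinct ends $u,v$ and at most $2\xi d$ vertices. Let $N_u,N_v$ be the sets of indices of their neighbours on $P$. Each has size at least $(1-3\xi)d$. The sets $N_u+1$, $N_u+2$ and $N_v$ are pairwise disjoint, since an intersection lets us lengthen $P$ using $u$ or the $u$–$v$ path. Thus $3(1-3\xi)d\le m+2$, which is false.

Fix $v\in I$. No two consecutive vertices of $P$ are adjacent to $v$. Let $M$ be the set of vertices $p_i$ for which both $p_{i-1}$ and $p_{i+1}$ are adjacent to $v$. Counting the gaps between the neighbours of $v$ gives $|M|\ge3\delta'-m-2$.

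Exchanging a vertex of $M$ with $v$ gives another longest path. So, by the claim, there is no edge between $M$ and $I$. An edge $p_ip_j$ inside $M$, with $i<j$, would give the longer path
$$p_1\dots p_{i-1}\,v\,p_{j-1}p_{j-2}\dots p_i\,p_j\dots p_m.$$
Hence $Y=I\cup M$ is independent, and
$$|D\setminus Y|+|S|\le2m-3\delta'+o(d)\le(1+\eta)d.$$
So $|Y|\ge d$ and $|N(Y)|\le(1+\eta)d$. But Lemma 10, with $F=G$ and $K=N(Y)$, gives $|N(Y)|\ge1.24d$. This is a contradiction.

(b) Suppose that deleting at most one edge leaves a bipartite graph. Each class contains at least $d-s-1$ vertices of $D$, and so contains a vertex of $D$ that still has degree at least $d$. Thus both classes have at least $d$ vertices. By (a), both have at most $1.01d$. Lemma 9 applies with $Z=D^+\setminus D$, since the required stars can be chosen greedily. This contradicts Lemma 4.

(c) The graph $G[D]$ satisfies (F3), even after deleting $o(d)$ vertices. This gives all the assertions for lengths up to $0.9d$.

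For a longer $x$–$y$ path, reserve a neighbour of $y$ in $D\setminus\{x\}$ if $y\notin D$. Starting at $x$, visit every vertex of $D^+\setminus(D\cup\{x,y\})$, using two private neighbours in $D$ for each and connections of length two. This uses $O(s)$ vertices. Finishing by (F3) gives every length from $0.9d$ to $|D^+|-1\ge d$.

(d) The graph $G[D^+]$ remains connected, with bounded diameter, after deleting $O(1)$ vertices or edges. Let $x,y\in D^+$ be distinct. By (b), there is an odd cycle $C$ of length $O(1)$ in $G[D^+]$ that does not use the edge $xy$.

If $C$ contains both $x$ and $y$, join the two components of $C-\{x,y\}$ by a shortest path in $G[D^+]-\{x,y\}$. One of the two new cycles is odd, and it misses $x$ or $y$. So by symmetry we may assume that $y\notin C$.

Join $x$ to $C$ by a shortest path in $G[D^+]-y$. Follow either arc to a fixed second vertex of $C$, and step to an unused vertex $x'\in D\setminus\{y\}$. This gives two $x$–$x'$ paths of bounded length and opposite parity, both avoiding $y$.

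Choose an unused neighbour $y'\in D$ of $y$. Delete from $G[D]$ the vertex $y$ and all used vertices except $x',y'$. Lemma 6 gives $x'$–$y'$ paths of all lengths of one parity from $O(1)$ to $1.19d$. Combining these with the two $x$–$x'$ paths proves (d). ∎

Call two pieces *apart* if they are disjoint and no edge joins them. They may come from different sets $U$. If $D_1,D_2$ are apart, then $D_1^+\cap D_2=D_1\cap D_2^+=\emptyset$.

**Lemma 15.** *(a) Suppose that $D_1,D_2$ are apart and that a cycle of length $O(1)$ contains an edge inside each. Then both are small and $|D_1^+\cap D_2^+|\ge3$.*

*(b) There are no three small pieces, pairwise apart, with $|D_i^+\cap D_j^+|\ge3$ for all $i\ne j$.*

*Proof.* (a) Suppose that $D_1$ is large. The cycle contains two disjoint paths from $D_1^+$ to $D_2$. By Lemma 6, their ends in $D_2$ are joined in $G[D_2]$ by paths of all lengths of one parity from $O(1)$ to $0.95d$. With Lemma 14(d), we get all cycle lengths from $O(1)$ to $2.05d$. This contradicts (O). It also contradicts (E), since $\ell=\Omega(d)$.

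So both pieces are small. Suppose that $D_1^+$ and $D_2^+$ share at most two vertices. We find two disjoint connections between them, each of bounded length, counting a shared vertex as a connection of length zero:

- If they share two vertices, use these.
- If they share exactly one vertex $v$, use $v$ and a subpath of the cycle avoiding $v$.
- If they are disjoint, use two subpaths of the cycle.

Lemma 14(c) now gives all cycle lengths from $O(1)$ to $2d$. It also gives all shorter lengths from 3 onwards, a contradiction.

(b) Choose distinct vertices from the three pairwise intersections. Join them cyclically by paths with interiors in $D_1,D_2,D_3$. By Lemma 14(c), we again get all cycle lengths from 3 to $2d$. ∎

## 7. Proof of Theorem 1

Two more lemmas let us find a cycle through the pieces.

**Lemma 16.** *Any $k\ge2$ edges of $G$ lie in a 2-connected subgraph with $O(k+n/d)$ edges.*

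*Proof.* Start with the set $R$ of their ends. Call a vertex *covered* if it has at least two neighbours in $R$. While some $v\notin R$ has at most one covered neighbour, add $v$ to $R$. Each step increases $\sum_u\min\{2,|N(u)\cap R|\}$ by at least $d-1$. So we finish with $|R|=O(k+n/d)$. At that point, for every vertex $x$, each vertex of $G-x$ is within distance two of $R\setminus\{x\}$ in $G-x$.

Let $H$ consist of $R$ and the given edges. While $H$ is disconnected, add a shortest path between two different components. Each such path has length at most five. We get a connected graph with $O(|R|)$ edges, and hence $O(|R|)$ blocks.

While $H$ has a cutvertex $x$, add a shortest path in $G-x$ between two different components of $H-x$. Again the path has length at most five, and adding it reduces the number of blocks. So the process ends with $O(|R|)$ edges. ∎

**Lemma 17.** *Let $\Lambda,g\ge1$. Let $H$ be a 2-connected graph with at most $\Lambda k$ edges, of which $k\ge2$ are marked. Then one of the following holds:*

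- *a cycle of length at most $4\Lambda+2g$ contains two marked edges;*
- *a cycle of length greater than $g$ has at least a $1/(4\Lambda)$ proportion of its edges marked.*

*Proof.* For each marked edge $e$, grow a subgraph $B_e$ from $e$ by repeatedly adding ears of length at most $g$. Stop when there is no such ear or when $B_e$ has more than $2\Lambda$ edges. Each $B_e$ is a single edge or is 2-connected, and it has at most $2\Lambda+g$ edges.

If $B_e$ and $B_f$ share two vertices for some $e\ne f$, their union is 2-connected, and the first outcome holds. So assume that no two of them share two vertices. Then they are edge-disjoint. Hence there is a set $M$ of at least $k/2$ marked edges $e$ for which $B_e$ has at most $2\Lambda$ edges, and therefore no ear of length at most $g$.

For $e\in M$, choose an ear of $B_e$. One exists because $H$ is 2-connected and $B_e\ne H$. Join its ends by a path in $B_e$ through $e$, and extend that path to a spanning tree $T_e$ of $B_e$. Obtain $H'$ from $H$ by deleting $E(B_e)\setminus E(T_e)$ for every $e\in M$.

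No edge $e\in M$ is a bridge of $H'$. Indeed, any deleted edge of its chosen ear can be replaced by a path in some $T_f$ with $f\ne e$. Also, every cycle of $H'$ through $e$ contains an ear of $B_e$, and so has length greater than $g$.

A uniformly random element of the binary cycle space of $H'$ contains each non-bridge with probability $1/2$. So some edge-disjoint union of cycles contains at least $k/4$ edges of $M$. Its total length is at most $\Lambda k$. One of these cycles has at least a $1/(4\Lambda)$ proportion of its edges in $M$, and this gives the second outcome. ∎

*Proof of Theorem 1.* Take the sets $U_i$ from Proposition 13. Each has edges to only $O(1)$ others, so we can keep a constant proportion of them with no edges between any two. Choose one piece $D_i$ of each. These pieces are pairwise apart, and $D_i^+\cap D_j^+\subseteq N(U_i)$ for $i\ne j$.

By Lemma 15(b), no triple of vertices lies in $D_i^+$ for three small pieces. So for each small $D_i$, only $O(1)$ other small $D_j$ have $|D_i^+\cap D_j^+|\ge3$. Passing again to a constant proportion, we obtain $k=\Omega(n/d)$ pieces, no two of which satisfy the conclusion of Lemma 15(a).

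**Suppose that $k\ge2$.** By Lemma 5, each of these pieces contains a spot. Mark one edge in one spot of each piece. By Lemma 16, the marked edges lie in a 2-connected graph with at most $\Lambda k$ edges, where $\Lambda$ is an absolute constant.

Apply Lemma 17 with a sufficiently large constant $g$. Lemma 15(a) excludes the first outcome. So there is a cycle $C$ with $m>g/(4\Lambda)$ marked edges and length at most $4\Lambda m$.

Among the $m$ corresponding sets, some $U_i$ meets $C$ in at most $4\Lambda$ vertices. Since $D_i^+\subseteq U_i\cup N(U_i)$, the set $D_i^+$ meets $C$ in at least two and at most $b$ vertices, where $b$ is an absolute constant independent of $g$. One of the arcs between consecutive such vertices contains at least $(m-1)/b$ of the other marked edges. For large $g$, this number is at least $q$.

By Lemma 14(c) or (d), we can close this arc through $D_i^+$ by a path of bounded length and of either parity. We obtain an even necklace, contrary to Lemma 7.

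**Suppose that $k\le1$.** Then $n=O(d)$, so we may consider the pieces of $U=V(G)$. They are pairwise apart and cover all but $o(d)$ vertices. By Lemma 16, for any two of them there is a cycle of length $O(1)$ containing an edge inside each. By Lemma 15, there is either one piece or exactly two small pieces.

With Lemma 14(a), this gives $n<2.5d$. By Lemma 14(b), $G$ is not bipartite. So (F7) gives cycles of all lengths from 3 to $2d$, contradicting both (E) and (O). ∎

## 8. Proofs of the corollaries

*Proof of Corollary 2.* Use induction on $n$. The statement is clear for $n\le2d-1$, so let $n\ge2d$. If some vertex has degree at most $d-1$, deleting it gives the bound with strict inequality. Otherwise, Theorem 1 shows that the graph is not 2-connected. It is then the union of two smaller graphs sharing at most one vertex. Induction gives both the bound and the equality statement. For Verstraëte's conjecture, take $d=k+1$. ∎

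*Proof of Corollary 3.* Any $k$ consecutive even integers meet every residue class modulo $k$ that contains an even integer.

(a) Put $d=r/2$. For a suitable $C$ we have $d\ge d_0$ and $cd^2\ge k$, so Corollary 2 applies. Conversely, a connected graph whose blocks are all $K_{r-1}$ attains the bound and has no cycle of length $r\pmod k$.

(b) Put $d=t+1=(k+r)/2$, so that $d>r$. The graph $G$ has no $C_r$ and satisfies neither alternative in Theorem 1(i). We use induction on $n\ge2d-1$.

For odd $r$ and $n\ge2r$, the balanced complete bipartite graph is the unique largest $C_r$-free graph on $n$ vertices, by [10] (or Mantel's theorem if $r=3$). This settles $n=2d-1$.

Let $n\ge2d$, and suppose first that some vertex $v$ has degree at most $t$. Induction gives the bound. Equality forces $G-v=K_{t,n-1-t}$ and $\deg v=t$. Neighbours of $v$ in both classes would give $C_r$, and two neighbours in the larger class would give $C_{2d}$. So $G=K_{t,n-t}$.

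Otherwise $\delta(G)\ge d$. By Theorem 1, $G$ is the union of two smaller graphs $G_1,G_2$ sharing at most one vertex. Suppose that $|G_i|\le2d-1$. Delete from $G_i$ the shared vertex, or any vertex if none is shared. What remains has between $d$ and $2d-2$ vertices and minimum degree at least $d-1$. By Bondy's theorem [3], it is pancyclic or equals $K_{d-1,d-1}$. In the latter case, the deleted vertex is adjacent to all of it. Both cases give $C_r$.

So both $G_i$ have at least $2d-1$ vertices, and induction gives
$$e(G)\le t(n+1-2t)<t(n-t).$$
Finally, $K_{t,n-t}$ has only even cycles, all shorter than $k+r$, so it attains the bound. ∎
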